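# The Threshold for Stable Traveling Pulses near the Ising-Bloch Bifurcation

Claude

*Autonomous unpublished manuscript*

**Abstract.** A domain bounded by two Bloch fronts is studied in the forced complex Ginzburg-Landau equation, close to the Ising-Bloch bifurcation. The front amplitudes respond to the interaction at leading order. A reduction that retains them, with proved error bounds, gives the asymptotically sharp threshold for stable traveling pulses. In the nearly gradient regime of Elphick, Hagberg, Malomed and Meron, the largest asymmetry that a stable pulse can sustain is one quarter of their value. Stronger non-gradient terms change the form of the threshold. Depending on one sign, the pulse region either detaches from the front bifurcation, or follows a cube-root law and is bounded by an oscillatory instability.

---

In a bistable medium, two fronts that move in the same direction can bind into a traveling pulse. Suitable fronts appear at the nonequilibrium Ising-Bloch (NIB) bifurcation, where a resting Ising front gives way to two moving Bloch fronts [1]. If the uniform states are not equivalent, the two sides of a domain have different speeds, and a pulse forms only when their interaction makes up the difference. Stable pulses therefore require a second threshold to be crossed. Elphick, Hagberg, Malomed and Meron [2] calculated it for the forced complex Ginzburg-Landau equation by a formal expansion about two rigid fronts. In the notation of Eq. (1) below, they obtained $(\mu-3\gamma)^2=4\sqrt{\mu+\gamma}\,|\alpha|$, independently of the non-gradient coefficients.

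Front interactions in this equation were also treated perturbatively in [3], and with trial functions in the biased gradient case in [4]. Barashenkov and Woodford found all stationary complexes of the unbiased gradient equation [5]. The idea of letting the amplitude of the critical mode vary along with the separation is not new. It was used for pulses near a drift bifurcation [6] and for parametrically driven dark solitons [7]. Gomila, Colet and Walgraef used it in a generic model of fronts near the NIB bifurcation, which has drifting and oscillating bound states [8]. Traveling breathers are also known in activator-inhibitor models [9]. To our knowledge, none of these works corrects or proves the threshold of [2].

In this paper we determine that threshold rigorously, proving both existence of stable pulses on one side and instability of all two-front traveling pulses on the other. In the regime of [2] the constant 4 must be replaced by 16. We also allow generic non-gradient coefficients of size $o((\mu-3\gamma)^{1/2})$, where [2] assumes $O((\mu-3\gamma)^2)$. A single formula, Eq. (11), covers this whole range.

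The equation is

$$
A_t=(\mu+i\nu)A+(1+ic_1)A_{xx}-(1+ic_3)|A|^2A+\gamma A^*+\alpha , \tag{1}
$$

with real coefficients and $\gamma>0$. We measure $A,x,t$ in units of $k,k^{-1},k^{-2}$, where $k=\sqrt{2\gamma}$. Thus $\nu$ and $\alpha$ stand for $\nu/k^2$ and $\alpha/k^3$ unless stated otherwise. Put

$$
\delta=\frac{\mu-3\gamma}{2\gamma},\qquad h=2\sqrt2\,\alpha,\qquad p=(\nu,c_1,c_3),\qquad \sigma=|p| .
$$

Regard $A=u+iv$ as a vector $(u,v)$. In a frame moving with speed $c$, Eq. (1) reads $A_t=F(A)$, where

$$
F=A''+cA'+(2+\delta-u^2-v^2)A+(\alpha,-v)+(-\mathcal N_v,\mathcal N_u), \tag{2}
$$

and $\mathcal N=(\mathcal N_u,\mathcal N_v)=\nu A+c_1A''-c_3(u^2+v^2)A$.

When all parameters vanish, the Ising front is $(\Theta,0)$ with $\Theta=\sqrt2\tanh y$. With $S=\operatorname{sech}y$, its linearization is $\operatorname{diag}(\partial^2-4+6S^2,\ \partial^2-1+2S^2)$. The kernel is spanned by $(\Theta',0)$ and $(0,S)$, and the rest of the spectrum lies in $(-\infty,-1]$.

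For two fronts a distance $L$ apart, let $y_\pm=\pm x-L/2$ and write $\Theta_\pm,\Theta'_\pm,S_\pm$ for the functions evaluated at $y_\pm$. Set

$$
U_L=\Theta_++\Theta_-+\sqrt2,\qquad w=8e^{-L}.
$$

Fix a small absolute constant $\rho$, and assume $|\alpha|\le\rho$. A *traveling pulse* is a solution of $F(A)=0$ with $|c|\le\rho$ that is not even about any point and that, after translation, is uniformly within $\rho$ of $(U_L,0)$ for some $L\ge1/\rho$. The non-evenness condition holds automatically if $c\ne0$. These are the "down" pulses of [2]. The "up" pulses follow from $(A,\alpha)\to(-A,-\alpha)$.

We linearize in the space of bounded uniformly continuous functions. A pulse is *stable* if its spectrum lies in a half-plane $\operatorname{Re}\lambda\le-\lambda_0<0$, apart from a simple eigenvalue at zero. It then attracts nearby solutions exponentially, up to translation [10]. It is *unstable* if it has an eigenvalue with positive real part.

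To derive equations for the fronts, we prescribe $L$ and two amplitudes $b_\pm$, and solve for $A$ and four numbers $P_\pm,Q_\pm$:

$$
F(A)=\sum_\pm\left(\tfrac38P_\pm\Theta'_\pm,\ \tfrac12Q_\pm S_\pm\right),\qquad
\int(u-U_L)\Theta'_\pm\,dx=0,\qquad \tfrac12\int vS_\pm\,dx=b_\pm . \tag{3}
$$

Let $\mathcal L_L$ be the linearization about $(U_L,0)$ with all parameters zero. It is self-adjoint. Since

$$
U_L^2=2-2S_+^2-2S_-^2+O(w^2),
$$

it maps the four functions $(\Theta'_\pm,0),(0,S_\pm)$ to $O(w)$. A partition of unity separating the fronts shows that, for large $L$, its quadratic form is at most $-\frac12\|\cdot\|^2$ on their orthogonal complement.

Two bounds follow, uniformly in $L$. The linearization of (3) has a bounded inverse. Also, $(\mathcal L_L-\lambda)^{-1}$ is bounded for $\operatorname{Re}\lambda\ge-\frac14$, $|\lambda|\ge\frac18$, with exactly four eigenvalues in the omitted disc. These bounds hold from $L^2$ to $H^2$, and also from $C^0$ to $C^2$. Indeed, after subtracting the solution of the constant-coefficient problem at infinity, the remaining source is a bounded function times $U_L^2-2$, whose $L^2$ norm is uniformly bounded.

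The implicit function theorem now gives a unique solution of (3) near $(U_L,0)$. It is bounded and holomorphic for $(b_\pm,c,\delta,\alpha,p)$ in a fixed polydisc and $L$ in a fixed half-strip around the large real values. Any traveling pulse satisfies the constraints on $u$ after a small adjustment of the two front positions. Hence every traveling pulse is a zero of the solvability conditions $P_\pm,Q_\pm$.

Write $b_\pm=s\pm d$. Reflection of $x$ reverses $(d,c)$ and exchanges the labels $\pm$. Conjugation of $A$ reverses $(b_\pm,p)$ and $Q_\pm$, and preserves $P_\pm$. Define

$$
\chi=\sqrt2\,\pi\left(\nu-\tfrac12c_1-c_3\right),\qquad \kappa=\frac{\sqrt2\,\pi}{3}(c_1-c_3),
$$

$$
n=|\delta|+|b_+|^2+|b_-|^2+|w|+|c|+|\alpha|+\sigma^2 .
$$

**Proposition.** *With $\epsilon=1/10$, for small complex values of the variables,*

$$
P_\pm=\pm\tfrac83c+h-\chi b_\pm+w(w+b_+b_-)+O\!\left(n^{1-\epsilon}(|c|+|\alpha|+\sigma\sqrt n)+n^{5/2-\epsilon}\right), \tag{4}
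$$

$$
Q_\pm=b_\pm(\delta-b_\pm^2)+w(b_\mp+\kappa)+r_\pm+O\!\left(\sigma(\sigma\sqrt n+|c|+|\alpha|+n^{2-\epsilon})\right), \tag{5}
$$

*where $r_\pm=O(n^{5/2-\epsilon})$ is the remainder at $p=0$.*

*Proof.* In this proof $\epsilon$ denotes an arbitrarily small loss of exponent, obtained by shrinking the polydisc and the strip.

*One front.* Let $A^0,P^0,Q^0$ solve the one-front version of (3). The additional symmetry $A(y)\to-A(-y)$ makes $P^0$ and $Q^0$ odd in $(b,c,\alpha)$. Together with conjugation, this shows that $P^0$ consists of terms $c$, $\alpha$ and $bp$, each multiplied by a constant plus $O(n)$.

Projection on $\Theta'$ gives the terms $\frac83c+h$. For the term $bp$, set $c=\alpha=0$, multiply the equation by $A'$ and integrate. The gradient part contributes nothing, because the two end states are opposite. To order $bp$ we may use $A=(\Theta,bS)$, which gives

$$
P^0=\int(\mathcal N_uv'-\mathcal N_vu')=b\int\left(2\nu\,\Theta S'+2c_1\Theta''S'+4c_3\Theta^2\Theta'S\right)=-\chi b .
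$$

In $Q^0$, the same parities force every term containing $p$ to be divisible by $bp^2$, $cp$ or $\alpha p$. At $p=0$, the dependence on $(c,\alpha)$ is $O(|b|n^2)$. At $p=c=\alpha=0$, the function

$$
A=\left(\sqrt{2+\delta}\,\tanh\beta y,\ b\operatorname{sech}\beta y\right),\qquad \beta^2=1+\tfrac12(\delta-b^2),
$$

satisfies $F(A)=(0,\frac12(\delta-b^2)v)$ exactly. Hence $Q^0=b(\delta-b^2)+O(n^{5/2})$ at $p=0$.

*Size of the interaction.* By the stable manifold theorem, $A^0$ approaches its limits at the rate $e^{-(1-\epsilon)|y|}$. The superposition

$$
A^0(y_+;b_+,c)+A^0(y_-;b_-,-c)-A^0(-\infty)
$$

therefore solves (3) up to $O(w^{1-\epsilon})$. So $A,P_\pm,Q_\pm$ differ from their superposed one-front values by $O(w^{1-\epsilon})$ throughout the polydisc. When $b_\pm=p=0$, we have $v\equiv0$ and the decay rate doubles, so the difference is $O(w^{2-\epsilon})$. Cauchy's inequality gives the same bounds for the Taylor coefficients.

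By conjugation symmetry, all interaction terms fit into the stated remainders except three, evaluated at $\delta=c=\alpha=0$. These are the part of $Q_\pm$ linear in $(b_\pm,p)$, and the parts of $P_\pm$ of order zero and two in $b_\pm$ at $p=0$.

*The amplitudes.* At order zero, $u=u_L=U_L+O(w^2)$. At first order,

$$
v''+(1-u_L^2)v+\nu u_L+c_1u_L''-c_3u_L^3=\tfrac12\sum_\pm Q_\pm S_\pm .
$$

The function $\psi=-\frac{2\sqrt2}{3}S\arctan(\sinh y)$ solves $\psi''+(2S^2-1)\psi=-\Theta''$. Put

$$
V^\pm(y)=b_\pm S+(c_1-c_3)\psi=2(b_\pm+\kappa)e^{y}+O(e^{2y}).
$$

Then $(\nu-2c_3)U_L+V^+(y_+)+V^-(y_-)$ satisfies the constraints up to $O(Lw)$. It leaves the residual

$$
2S_+^2V^-(y_-)+2S_-^2V^+(y_+)+O(w^2),
$$

which is $O(w)$. It therefore differs from $v$ by $O(Lw)$. Project the equation on $S_+$, and use $y_-=-L-y_+$ and $\int S^3e^{-y}dy=2$. The result is

$$
Q_+=2\int S_+^3V^-(y_-)\,dx+O(L^2w^2)=w(b_-+\kappa)+O(L^2w^2).
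$$

*The force.* At $p=0$ we multiply (3) by $A'$ and integrate over $x>0$, as in Manton's calculation of kink forces [11]:

$$
\left[\tfrac12(v^2-v'^2-u'^2)+\tfrac14(u^2+v^2-2)^2\right]_{x=0}
=\sum_\pm\int_0^\infty\left(\tfrac38P_\pm\Theta'_\pm u'+\tfrac12Q_\pm S_\pm v'\right)dx .
$$

At order zero, $u_L'(0)=0$ and $u_L(0)^2-2=-2w+O(w^2)$. Thus $P_+=w^2+O(w^3)$.

The first-order part of $v$ has

$$
v(0)=2(b_++b_-)e^{-L/2}+O(Lw),\qquad v'(0)=2(b_+-b_-)e^{-L/2}+O(Lw).
$$

The second-order part of $u(0)$ is $O(w^{1/2-\epsilon})$ by the superposition estimate. At second order, the left side is therefore $wb_+b_-+O(w^{3/2-\epsilon})$. On the right, $Q_\pm=O(w)$ and $\int_0^\infty S_\pm v'=O(Lw)$ at first order, so the second-order part is that of $P_+$, up to $O(w^{2-\epsilon})$. Reflection gives $P_-$ and $Q_-$.

These estimates were made for real $L$. By the two-constants theorem [12], a bounded holomorphic function on a disc that is $O(\tau)$ on a diameter is $O(\tau^{1-\epsilon})$ on a small concentric disc. This extends them to a narrower half-strip. ∎

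The term $wb_\mp$ in (5) is absent for rigid fronts. Near the threshold, $w$ and $b_\pm^2$ are both of order $\delta$, so it is as large as the terms that fix the amplitude of a free front.

We now reduce the four conditions to three. The equation $P_+=P_-$ determines $c$ holomorphically, with $c=\frac38\chi d+O(n^{2-\epsilon})$. By symmetry, $c$ is odd in $d$ and odd in $(s,p)$. Substitute it, and put $Q_s=\frac12(Q_++Q_-)$, $Q_d=\frac12(Q_+-Q_-)$ and $P=P_\pm$.

Solutions with $d=0$ are even, so traveling pulses have $d\neq0$. Since $Q_d$ is odd in $d$, Schwarz's lemma on $|d|\le\sqrt n$ gives

$$
Q_d/d=\delta-w-d^2-3s^2+O(\sigma\sqrt n+n^{2-\epsilon}).
$$

Also, $P=0$ gives $h=\chi s+O(n^{2-\epsilon})$. Together these imply that *every* traveling pulse has $n\le C(|\delta|+\sigma^2)$.

From now on $\delta\to0^+$ and $\sigma=o(\sqrt\delta)$. Put

$$
E=\sigma\sqrt\delta+\delta^{2-\epsilon}=o(\delta),\qquad R=(\sigma+\delta)\delta^{3/2-\epsilon}.
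$$

All traveling pulses lie in the region $|s|^2,|d|^2,|w|\le C\delta$, $|h|\le CE$. On this complex region, for any fixed $C$,

$$
\begin{aligned}
Q_s&=s(\delta+w-s^2-3d^2)+\kappa w+O\big((|s|+\sigma)E\big),\\
Q_d&=d\,\big(\delta-w-d^2-3s^2+O(E)\big),\\
P&=h-\chi s+w(w+s^2-d^2)+O(R),
\end{aligned} \tag{6}
$$

$$
c=\tfrac38\chi d+O\big((|s|+\sigma)\delta^{3/2-\epsilon}\big). \tag{7}
$$

The factors $|s|+\sigma$ come from Schwarz's lemma on $|s|,|p|\le\sqrt\delta$. It is applied to $r_++r_-$ and to $c-\frac38\chi d$, both of which are odd in $(s,p)$.

To find the pulses, introduce

$$
q=\delta-2w-4s^2 .
$$

Eliminating $d^2=\delta-w-3s^2+O(E)$ from (6) leaves

$$
2sq=\kappa w+O\big((|s|+\sigma)E\big), \tag{8}
$$

$$
h=wq+\chi s+O(R). \tag{9}
$$

For small $s$, these equations suggest $h\approx H(q)$, where

$$
H(q)=\frac{\delta-q}{2}\left(q+\frac Dq\right),\qquad
D=\frac{\chi\kappa}{2}=\frac{\pi^2}{3}\left(\nu-\tfrac12c_1-c_3\right)(c_1-c_3). \tag{10}
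$$

Only part of this curve can be stable, and the threshold turns out to be

$$
h_*=\max_{q_0\le q\le\delta}H(q),\qquad q_0=\left(\frac{\kappa^2\delta^2}{2}\right)^{1/3}. \tag{11}
$$

The term $D/q$ is omitted when $D=0$.

**Theorem.** *Let $\delta\to0^+$ under either of the following conditions:*

- *(W) $\sigma=o(\delta^{5/4})$;*
- *(G) $\sigma=o(\delta^{1/2})$, and $|\chi|,|\kappa|\ge\sigma/K$ for a fixed $K$.*

*Fix $\theta\in(0,1)$ and put $h_0=\theta(\delta^2+\sigma^2)$. For sufficiently small $\delta$ the following hold.*

*(a) A stable traveling pulse exists whenever $h_0\le h\le(1-\theta)h_*$, except possibly for finitely many values of $h$ in case (G). It satisfies*

$$
h=(1+o(1))H(q),\qquad L=\ln\frac{16}{\delta-q}+o(1),\qquad c=\pm\tfrac38\chi\sqrt{\frac{\delta+q}{2}}+o(\sigma\sqrt\delta).
$$

*(b) If $h\ge(1+\theta)h_*+h_0$ or $h\le-h_0$, every traveling pulse is unstable.*

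*(c) In case (W), and in case (G) with $D<0$ and $h_*\ge h_0$, the stable branch ends in a fold at $h=(1+o(1))h_*$. In case (G) with $D>0$ and $\sigma/\delta^{5/4}\to\infty$, the branch continues through $h=(1+o(1))h_*$, where a pair of eigenvalues crosses the imaginary axis at $\pm i\omega$, with $\omega^2\sim\frac34\delta h_*$.*

*Proof.* We argue along sequences of parameters and pass freely to subsequences. In case (G) we may assume $\sigma\ge\delta^{5/4}/C$, since otherwise (W) applies. Then

$$
q_0\asymp(\sigma\delta)^{2/3},\qquad E=o(q_0),\qquad q_0=o(\delta).
$$

Put $W(q)=\delta q+\sigma^2\delta/q\ge2\sigma\delta$. Then $R=o(W)$ in case (G), and also in case (W) when $q\asymp\delta$. In case (W), $h_*\sim\delta^2/8$, because $|D|/q_0=o(\delta)$ if $D\ne0$.

*The small eigenvalues.* The linearization $\mathcal L$ about a pulse differs from $\mathcal L_L$ by $O(\sqrt\delta)$ as a map from $C^2$ to $C^0$. Its spectrum in $\operatorname{Re}\lambda\ge-\frac14$ thus consists of four small eigenvalues, with a uniformly bounded spectral projection $\Pi$.

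Let $J=\partial(Q_s,Q_d,-P)/\partial(s,d,L)$, and put

$$
Z_{1,2}=\tfrac12(0,S_+\pm S_-),\qquad Z_3=-\tfrac38(\Theta'_++\Theta'_-,0).
$$

Differentiating (3) at a pulse with respect to $s,d,L$ gives

$$
\mathcal L\,\partial_jA+(\partial_jc)A'=\sum_iJ_{ij}Z_i .
$$

Up to $O(\sqrt\delta)$, the derivatives $\partial_jA$ are $2Z_1$, $2Z_2$ and $\frac43Z_3$. Hence $A'$ and the $\Pi\partial_jA$ form a uniformly independent basis of the range of $\Pi$. Apply $\Pi$ to the last identity. Modulo the translation mode $A'$, the operator $\mathcal L$ acts on this range by the matrix $MJ$, where

$$
M=\operatorname{diag}\left(\tfrac12,\tfrac12,\tfrac34\right)+O(\sqrt\delta).
$$

Cauchy's inequality in (6), with radii of order $\sqrt\delta,\sqrt\delta,1$, gives

$$
J=\begin{pmatrix}
-2q-2s^2+O(E)&-6sd+O(E)&O(\delta^{3/2})\\
-6sd+O(E)&-2d^2+O(E)&O(\delta^{3/2})\\
O(E/\sqrt\delta)&O(E/\sqrt\delta)&O(E)
\end{pmatrix}.
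$$

The upper left $2\times2$ minor is $4d^2(q-8s^2)+O(\delta E)$. The other principal minors of this size are $O(\delta E)$, and the nonprincipal ones are $O(\sqrt\delta E)$. By the Cauchy-Binet formula, the characteristic polynomial $\lambda^3+a_1\lambda^2+a_2\lambda+a_3$ of $MJ$ has

$$
\begin{aligned}
a_1&=q+s^2+d^2+o(\delta),\\
a_2&=d^2(q-8s^2)\big(1+O(\sqrt\delta)\big)+O(\delta E),\\
a_3&=O(\delta^2E).
\end{aligned} \tag{12}
$$

The pulse is stable if $a_1,a_3>0$ and $a_1a_2>a_3$. It is unstable if any $a_i$ is negative.

*Pulses that are not unstable.* Consider such a pulse, so that all $a_i\ge0$. We have $3s^2\le\delta+o(\delta)$ and $q=2d^2+2s^2-\delta+o(\delta)$. Equation (8) gives $sq=o(\delta^{3/2})$.

If $d^2\le\delta/10$, then $q\le-\delta/10$, so $s=o(\sqrt\delta)$ and $a_1<0$. Therefore $d^2>\delta/10$, and $a_2\ge0$ implies

$$
8s^2\le q+CE. \tag{13}
$$

Combining this with (8) yields

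$$
|s|\le C\big((\sigma\delta)^{1/3}+\sqrt E\big)=o(\sqrt\delta),\qquad w=\tfrac12(\delta-q)+o(\delta).
$$

In case (W), it follows that $\chi s=o(\delta^2)$. Hence $h=\frac12q(\delta-q)+o(\delta^2)$, with $-o(\delta)\le q\le\delta$. This proves (b) in case (W).

In case (G), we claim that $q\ge(1-o(1))q_0$. Suppose instead that $q\le(1-\theta')q_0$ for a fixed $\theta'\in(0,1)$. Then $w\sim\delta/2$, and (13) gives

$$
2|sq|\le(1-\theta')\,q_0^{3/2}/\sqrt2=(1-\theta')|\kappa|\delta/2 .
$$

This contradicts (8), whose error term is $o(\sigma\delta)$. Thus $E=o(q)$, and (8) and (9) give

$$
s=\frac{\kappa w}{2q}+o\!\left(\frac{\sigma\delta}{q}\right),\qquad h=H(q)+o(W(q)). \tag{14}
$$

If $q\asymp\delta$, the error in $h$ is $o(h_0)$. If $q=o(\delta)$, then $h=(1+o(1))D\delta/(2q)+o(\delta^2)$. In both cases $h\le(1+o(1))h_*+o(h_0)$. When $D>0$, we also get $h\ge-o(h_0)$. This proves (b), except for $D<0$ and $h\le-h_0$.

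*The branch of pulses.* Fix a small $\theta'>0$. Let $I=[q_0/2,(1-\theta')\delta]$ in case (G), and $I=[\delta/4,(1-\theta')\delta]$ in case (W).

Use $(s,q)$ as coordinates in place of $(s,L)$. Let $q$ range over a complex disc centered in $I$, with radius a small fixed fraction of its center. Let $|s|$ be at most a small multiple of $\sqrt\delta$. Then $L$ stays in the half-strip, and $Q_d=0$ has a unique holomorphic root $d$ near $\sqrt{(\delta+q)/2}$. The other two conditions become

$$
\tilde Q=-2sq+\kappa w+O\big((|s|+\sigma)E\big),\qquad \tilde P=h-\chi s-wq+O(R).
$$

Cauchy's inequality gives

$$
\frac{\partial(\tilde Q,\tilde P)}{\partial(s,h)}=
\begin{pmatrix}-2q+O(E)&O(\sqrt\delta)\\ O(E/\sqrt\delta)&1+o(1)\end{pmatrix}.
$$

Since $E=o(q)$, the map $(s,h)\mapsto(s+\tilde Q/2q,\ h-\tilde P)$ preserves the region. It is a contraction in the norm $\max\{|s|/\sqrt\delta,\ |h|/C'E\}$ for large $C'$.

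There is thus a unique branch $s(q),h(q)$, holomorphic in $q$, real on $I$, and satisfying (14). Another application of Cauchy's inequality gives

$$
h'(q)=H'(q)+o(W/q). \tag{15}
$$

Now $J_{22}\sim-2d^2$ and $\partial q/\partial L=2w$. Eliminating $d$ and then applying Cramer's rule along the branch, we obtain

$$
\det J=2wJ_{22}\det\frac{\partial(\tilde Q,-\tilde P)}{\partial(s,q)}=8d^2wq\,h'(q)\,(1+o(1)).
$$

Moreover, (14) gives $8s^2/q=(q_0/q)^3+o(1)$. On the branch, therefore, $a_1$ is positive and of order $\delta$, $a_3=o(\delta^2q)$, and

$$
a_2=d^2q\left[1-(q_0/q)^3+o(1)\right],\qquad a_3=-\tfrac32d^2wq\,h'(q)\,(1+o(1)). \tag{16}
$$

A pulse on the branch is thus unstable if $h'(q)>0$. It is stable if $h'(q)<0$ and $q\ge(1+\theta')q_0$.

*Completion of (b).* Suppose $D<0$ and $h\le-h_0$, and that the pulse is not unstable. Then (14) forces $q^2<|D|$ and $q\le(1-\theta')\delta$ for a suitable fixed $\theta'$. The pulse, or its mirror image, lies on the branch. There

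$$
2H'=\delta-2q+\frac{|D|\delta}{q^2}\ge\theta'\delta\left(1+\frac{|D|}{q^2}\right).
$$

By (15), $h'>0$, which is a contradiction.

*Proof of (a).* We may assume $h_*\ge h_0$. Take $\theta'$ small compared with $\theta$. At $q_b=(1-\theta')\delta$ we have $h(q_b)<h_0$.

Let $q_a$ maximize $H$ over the points of $I$ with $q\ge(1+\theta')q_0$. Then $H(q_a)\ge(1-2\theta')h_*$. Also $W(q_a)=O(h_*)$: for $D>0$ in case (G), $W=O(H)$ on $I$, and in the other cases $q_a\asymp\delta$. Hence $h(q_a)>(1-\theta)h_*$.

The analytic function $h(q)$ has finitely many critical values on $[q_a,q_b]$. Every other value in the required range is attained at a point where $h'<0$, and that pulse is stable. In case (W), (15) gives $h'<0$ at the crossing without exception. The formulas for $h$, $L$ and $c$ follow from (14) and (7).

*Proof of (c).* In the first two cases, $H$ has a nondegenerate interior maximum at $q\asymp\delta$. By (14) and Cauchy's inequality, so does $h(q)$. This is the fold.

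In the last case, $h_*\sim H(q_0)$ and $D/q_0^2\to\infty$. Hence $h'\sim-D\delta/(2q^2)<0$ on $[q_0/2,2q_0]$, and $a_1,a_3>0$ there. By (16), $a_1a_2-a_3$ changes sign at $q=(1+o(1))q_0$. The roots at that point are $-a_1$ and $\pm i\omega$, with $\omega^2=a_3/a_1\sim\frac34\delta h_*$. ∎

The phase diagram follows from (11). Case (W) contains the regime $\sigma=O(\delta^2)$ of [2] and gives $h_*\sim\delta^2/8$. In the original units, the threshold is

$$
(\mu-3\gamma)^2\sim16\sqrt{\mu+\gamma}\;|\alpha| . \tag{17}
$$

The stationary balance in this case is $h=w(\delta-2w)$, whereas that of [2] reads $h=w(\delta-w/2)$ in our variables. The two agree for $w\ll\delta$, but their maxima differ by a factor of four. One factor of two comes from the reduced amplitude $d^2=\delta-w$. The other comes from the attraction, which is $w^2$ in (4) and $w^2/2$ in [2].

The exact solutions of [5] give an independent check. At $h=p=0$, the leading terms of (4) and (5) vanish on the whole arc $b_+^2+b_-^2=\delta$, $w=-b_+b_-$. This reproduces the one-parameter family of Bloch-Ising complexes. The symmetric member has $e^L\sim16/\delta$, as does the explicit solution, Eq. (39) of [5]. The balance of [2] gives $4/\delta$.

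For fixed small $p$ in a generic direction and $\delta\gg\sigma^2$, the diagram has one of two shapes.

(I) If $D<0$, then $h_*=0$ for $\delta\le\sqrt{|D|}$. The region of stable pulses begins at

$$
\delta\sim\frac{\pi}{\sqrt3}\left|\left(\nu-\tfrac12c_1-c_3\right)(c_1-c_3)\right|^{1/2}.
$$

This gap is of first order in the non-gradient coefficients. Within it Bloch fronts exist, but all traveling pulses with $|h|\ge h_0$ are unstable.

(II) If $D>0$, then

$$
h_*\sim\max\left\{\frac{\delta^2}{8},\ |\chi|\left(\frac{|\kappa|\delta}{32}\right)^{1/3}\right\}.
$$

For $\sigma^2\ll\delta\ll\sigma^{4/5}$ the cube root dominates. Stable pulses then tolerate a much larger asymmetry than (17) allows, and they lose stability through oscillations of their width.

Several questions remain open. The theorem does not describe the thin strip $|h|<h_0$, or the layer $|\delta|=O(\sigma^2)$ in which the front bifurcation is itself displaced. Directions with $D=0$ are covered only under (W). We have not treated even, standing pulses, the nonlinear outcome of the oscillatory instability, or the FitzHugh-Nagumo model.

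The two mechanisms can be told apart in systems described by (1) without fitting any coefficient. For $\chi$ of order $\sigma$, a free Bloch front has speed $\frac38|\chi|\sqrt\delta$ to leading order. The last stable pulse travels at $\sqrt3/2$ of this speed at the fold (17), and at $1/\sqrt2$ of it at the oscillatory boundary.
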